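# A short proof of the fixed-domain Bernstein–von Mises theorem for Matérn covariance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (2022) determined the limiting joint posterior of the microergodic and range parameters in Matérn universal kriging, for arbitrary designs in a fixed domain of dimension at most three. His proof uses thirty-one lemmas and builds on the spectral analysis of Wang and Loh. We prove the full theorem from five short elementary lemmas. The spectral analysis is replaced by one application of the Cauchy–Schwarz inequality, and the posterior tails are handled deterministically. The proof also gives a rate of convergence and needs no smoothness of the regressors.

## 1. The theorem

Fix $d\in\{1,2,3\}$, $\nu>0$, $T>0$ and an integer $p\ge0$. Put $s=\nu+d/2$ and $N=n-p$. For each $n\ge p$, let $x_1,\dots,x_n$ be distinct points of $[0,T]^d$. These designs need not be nested or dense.

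Let $R_\alpha$ be the Matérn correlation matrix of the points, with correlation function $2^{1-\nu}\Gamma(\nu)^{-1}(\alpha|x|)^\nu\mathcal K_\nu(\alpha|x|)$. Write the covariance matrix as $\sigma^2R_\alpha=\theta C_\alpha$, where $\theta=\sigma^2\alpha^{2\nu}$ is the *microergodic parameter* and $C_\alpha=\alpha^{-2\nu}R_\alpha$. The only property of the Matérn family that we use is its spectral representation [13]:

$$
C_\alpha=\int_{\mathbb R^d}f_\alpha(\omega)\,z(\omega)z(\omega)^*\,d\omega,\qquad
f_\alpha(\omega)=\frac{c_{\nu,d}}{(\alpha^2+|\omega|^2)^{s}},\qquad
z(\omega)=(e^{i\omega\cdot x_j})_{j=1}^n. \tag{1}
$$

Here $c_{\nu,d}>0$. In particular, $C_\alpha$ is positive definite.

We observe $Y=M\beta_0+X$, where $M$ is a known $n\times p$ matrix and $X\sim\mathcal N(0,\theta_0C_{\alpha_0})$. The samples for all $n$ are defined on one probability space.

Fix a positive semidefinite $p\times p$ matrix $\Omega$. Integrating the likelihood against $\exp\{-\beta^\top\Omega\beta/(2\sigma^2)\}\,d\beta$ gives, up to a constant, the restricted likelihood of [10, §2.1]:

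$$
L(\theta,\alpha)=\theta^{-N/2}(\det C_\alpha\det H_\alpha)^{-1/2}e^{-Q_\alpha/(2\theta)},
$$

where $H_\alpha=M^\top C_\alpha^{-1}M+\alpha^{2\nu}\Omega$ and

$$
Q_\alpha=\min_{\beta\in\mathbb R^p}\big\{(Y-M\beta)^\top C_\alpha^{-1}(Y-M\beta)+\alpha^{2\nu}\beta^\top\Omega\beta\big\}. \tag{2}
$$

We discard the null event that $Y$ lies in the range of $M$ for some $n>p$. For $n>p$ we then have $Q_\alpha>0$, and $L(\cdot,\alpha)$ is maximized at $\tilde\theta_\alpha=Q_\alpha/N$. The profile likelihood is

$$
\ell(\alpha)=\sup_\theta L(\theta,\alpha)=c_N\left(\frac{\det C_\alpha^{-1}}{Q_\alpha^{N}\det H_\alpha}\right)^{1/2}, \tag{3}
$$

with $c_N$ depending only on $N$. We read $Q_\alpha^N$ as $1$ if $n=p$, and $\det H_\alpha$ as $1$ if $p=0$.

The prior density $\pi(\theta\mid\alpha)\pi(\alpha)$ on $(0,\infty)^2$ does not depend on $n$. The posterior $\Pi(\cdot\mid Y)$ has density proportional to $L(\theta,\alpha)\pi(\theta\mid\alpha)\pi(\alpha)$. Put $\pi_0(\alpha)=\pi(\theta_0\mid\alpha)\pi(\alpha)$, which is proportional to $\pi(\alpha\mid\theta_0)$. The *profile posterior* $\tilde\Pi(\cdot\mid Y)$ has density proportional to $\ell(\alpha)\pi_0(\alpha)$.

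Li's assumptions involve the windows $I_n=[n^{-\underline\kappa},n^{\overline\kappa}]$, where

$$
\underline\kappa=\tfrac12\min\Big\{\tfrac{0.9}{(2d+0.94)(8\nu+3d-0.9)},\ \tfrac1{4(3\nu+d)},\ 0.01\Big\},\qquad
\overline\kappa=\tfrac12\min\Big\{\tfrac{0.9}{(2d+0.94)(8\nu+5d+0.9)},\ \tfrac1{2(2\nu+d)},\ 0.01\Big\}.
$$

We need only one fact about these positive constants. Since $8\nu+3d-0.9\ge4s$ and $8\nu+5d+0.9\ge8s$,

$$
2\overline\kappa+2s(\underline\kappa+\overline\kappa)\le0.01+\tfrac{0.9}{2.94}\big(\tfrac14+\tfrac18\big)<\tfrac18. \tag{4}
$$

The assumptions are as follows.

**(A.1)** $M$ has rank $p$. Its columns are the values at the design points of fixed functions in the Sobolev space $W_2^s([0,T]^d)$.

**(A.2)** $\pi(\theta\mid\alpha)$ is a probability density in $\theta$, continuously differentiable in $\theta$ and continuous in $\alpha$. Also $\pi(\theta_0\mid\alpha)>0$ for all $\alpha$.

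**(A.3)** There are $\gamma_1,\gamma_2,\gamma_3>0$, with $\gamma_1+\gamma_2<1/2$ and $\gamma_3<1$, such that for all large $n$, all $\alpha\in I_n$ and all $\theta\in(\theta_0/2,2\theta_0)$,

$$
|\partial_\theta\log\pi(\theta\mid\alpha)|\le n^{\gamma_1},\qquad
\frac{\pi(\theta\mid\alpha)}{\pi(\theta_0\mid\alpha)}\le n^{\gamma_2},\qquad
\pi(\theta_0\mid\alpha)\ge\exp(-n^{\gamma_3}).
$$

**(A.4)** $\pi(\alpha)$ is a continuous probability density, $\pi(\alpha_0)>0$, and $\int\pi_0<\infty$. There are constants $0<\underline c<s\underline\kappa$ and $0<\overline c<s\overline\kappa$ such that, for all large $n$ and for both $g=\pi$ and $g=\pi_0$,

$$
\int_0^{n^{-\underline\kappa}}\alpha^{-ns}g(\alpha)\,d\alpha\le n^{\underline cn},\qquad
\int_{n^{\overline\kappa}}^\infty\alpha^{ns}g(\alpha)\,d\alpha\le n^{\overline cn}.
$$

**Theorem.** *Assume (A.1)–(A.4). Almost surely, the profile posterior is well defined for every $n\ge p$, and*

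$$
\Big\|\Pi(d\theta,d\alpha\mid Y)-\mathcal N\big(d\theta\mid\tilde\theta_{\alpha_0},2\theta_0^2/n\big)\times\tilde\Pi(d\alpha\mid Y)\Big\|_{\rm TV}=O(\varepsilon_n),
$$

*where $\varepsilon_n=n^{-1/24}+n^{\gamma_1-1/2}\log n\to0$. The same bound therefore holds for both marginals.*

## 2. Earlier work and what is new

With $o(1)$ in place of $O(\varepsilon_n)$, this is the main theorem of Li [10]. It is Theorem 2 in the arXiv version, whose numbering we follow, and Theorem 2.3 in the journal.

On the frequentist side, Zhang [16] showed that for $d\le3$ one can estimate $\theta$ consistently but not $\alpha$. Asymptotic normality of the estimator of $\theta$ is due to Ying [15] for the Ornstein–Uhlenbeck process, and to Du, Zhang and Mandrekar [5] and Wang and Loh [14] for fixed $\alpha$. Kaufman and Shaby [9] extended it to compact ranges of $\alpha$ by monotonicity. The hard step is to compare the estimators at two values of $\alpha$. Bachoc's survey [3] quotes this step and calls its proof "involved and technical".

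Later work treats related problems: posterior contraction with a nugget [11], misspecified smoothness [8], and local asymptotic normality on regular grids [12]. I know of no proof of the theorem other than Li's, though I have not been able to consult the text of the recent preprint [4].

**The contribution is a much shorter proof.** I keep Li's plan of treating a growing window of $\alpha$ and its complement separately. Three steps are done differently.

1. **The spectral estimate (Lemma 3).** Li redoes the Wang–Loh construction, with its convolution powers of singular kernels, mollifiers and Bessel inequalities, while tracking $\alpha$. We write the one trace that is needed as an integral against a bounded function of total mass $n$. This function is the Fourier leverage function of Avron et al. [1] with zero ridge; see also Bach [2]. Its integral identity, and the idea of bounding it with a windowed plane wave, come from [1].
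2. **The tails (Lemma 2).** Using (A.4) at index $kn$ instead of $n$ makes a crude deterministic bound sufficient. No probabilistic estimate of $\ell$ is needed.
3. **The regression terms (Lemma 4).** Formula (2) bounds all the errors by one nonnegative Gaussian quadratic form plus a deterministic term. Only the mean of that form has to be computed.

Lemma 1 is due to Li, with the monotonicity going back to [9]; formula (2) shortens its proof. Lemma 5 is the usual Laplace approximation. Both are proved below.

| Here | Replaces these lemmas of [10] | Input no longer needed |
|---|---|---|
| Lemma 1 | S.1–S.4, S.22 | |
| Lemma 2 | S.23–S.28 | small-$\alpha$ asymptotics from [6] |
| Lemma 3 | S.14–S.18, S.20 | the spectral analysis of [14] |
| Lemma 4 | S.5–S.13, S.19, S.21 | RKHS and Sobolev theory; Hanson–Wright inequality |
| Lemma 5 | S.29, S.31 | total variation bounds between normal laws |

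The rate in the theorem is new. The proof uses neither the Sobolev condition in (A.1) nor the middle inequality in (A.3), so both can be dropped. Section 4, which is not needed for the theorem, also weakens (A.4) to a moment condition.

## 3. Proof

We write $A\preceq B$ when $B-A$ is positive semidefinite. Constants in almost sure $O(\cdot)$ bounds may be random, but they do not depend on $n$ or $\alpha$.

### 3.1 Comparing two ranges

**Lemma 1.** *If $0<a\le b$, then $C_b\preceq C_a$ and $(a/b)^{ns}\le\ell(b)/\ell(a)\le(b/a)^{ns}$.*

*Proof.* Put $h=(b/a)^{2s}$. Since $f_b\le f_a\le hf_b$, formula (1) gives $C_b\preceq C_a\preceq hC_b$. Hence $C_a^{-1}\preceq C_b^{-1}\preceq hC_a^{-1}$. Also $a^{2\nu}\le b^{2\nu}\le ha^{2\nu}$. The definitions of $Q_\alpha$ and $H_\alpha$ now give

$$
Q_a\le Q_b\le hQ_a,\qquad H_a\preceq H_b\preceq hH_a.
$$

So when $\alpha$ moves from $a$ to $b$, the numerator and the denominator in (3) are each multiplied by a factor in $[1,h^n]$. Thus $h^{-n/2}\le\ell(b)/\ell(a)\le h^{n/2}$. ∎

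### 3.2 The tails

Put $w(\alpha)=\pi(\alpha)+\pi_0(\alpha)$, $r(\alpha)=\max(\alpha,1/\alpha)$ and $Z=\int\ell\,\pi_0$.

**Lemma 2.** *For every $n\ge p$ we have $0<Z\le\int\ell w<\infty$. There is a fixed integer $k$ such that, for all large $n$,*

$$
\int_{\alpha\notin I_{kn}}\ell w\le e^{-n}Z.
$$

*Proof.* Lemma 1 gives $\ell(1)r^{-ns}\le\ell\le\ell(1)r^{ns}$. By (A.4), $\int r^{ms}w<\infty$ for all large $m$, and hence for all $m$ because $r\ge1$. This proves the first claim.

Choose $k$ so large that

$$
\delta=\min\{(1-1/k)s\underline\kappa-\underline c,\ (1-1/k)s\overline\kappa-\overline c\}>0,
$$

and let $m=kn$. For $\alpha>m^{\overline\kappa}$,

$$
r^{ns}=r^{ms}\,r^{-(1-1/k)ms}\le r^{ms}\,m^{-(\overline c+\delta)m}.
$$

The same holds for $\alpha<m^{-\underline\kappa}$ with $\underline c$ in place of $\overline c$. So (A.4) at index $m$ gives

$$
\int_{\alpha\notin I_m}\ell w\le4\,\ell(1)\,m^{-\delta m}.
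$$

On the other hand, fix $B$ with $\int_{r\le B}\pi_0>0$. Then $Z\ge\ell(1)B^{-ns}\int_{r\le B}\pi_0$. The second claim follows because $m^{-\delta m}$ decays faster than every exponential in $n$. ∎

### 3.3 A trace bound for every design

**Lemma 3.** *There is $K=K(d,\nu,T)$ such that, whenever $0<a\le b$ and $b\ge1$,*

$$
\operatorname{tr}(C_b^{-1}C_a)-n\le K\,b^2(b/a)^{2s}\,n^{1/3}.
$$

*Proof.* Let $\rho(\omega)=f_b(\omega)\,z(\omega)^*C_b^{-1}z(\omega)>0$. Multiplying (1) by $C_b^{-1}$ and taking traces gives

$$
\int\rho=n,\qquad \operatorname{tr}(C_b^{-1}C_a)-n=\int\Big(\frac{f_a}{f_b}-1\Big)\rho. \tag{5}
$$

We first show that $\rho$ is bounded. Fix a Schwartz function $\psi$ with $\int\psi(u)e^{iu\cdot x}du=1$ for all $x\in[0,T]^d$. Fourier inversion of a smooth cutoff provides one. Then $z(\omega)=\int\psi(u)z(\omega+u)\,du$.

Fix $\omega$, and put $v=C_b^{-1}z(\omega)$ and $S=v^*z(\omega)=v^*C_bv>0$. By Cauchy–Schwarz and (1),

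$$
S^2=\Big|\int\psi(u)\,v^*z(\omega+u)\,du\Big|^2
\le\underbrace{\int|v^*z(\omega+u)|^2f_b(\omega+u)\,du}_{=\,S}\ \int\frac{|\psi(u)|^2}{f_b(\omega+u)}\,du.
$$

Since $b\ge1$, the triangle inequality gives $(b^2+|\omega+u|^2)^{1/2}\le(1+|u|)(b^2+|\omega|^2)^{1/2}$. Therefore

$$
\rho(\omega)=f_b(\omega)S\le\int|\psi(u)|^2(1+|u|)^{2s}\,du=:K_0.
$$

Next put $y=(b^2+|\omega|^2)/(a^2+|\omega|^2)\in[1,(b/a)^2]$. We have $1-y^{-s}\le s(y-1)\le sb^2|\omega|^{-2}$, so

$$
\frac{f_a}{f_b}-1=y^s(1-y^{-s})\le(1+s)\,b^2(b/a)^{2s}\min(1,|\omega|^{-2}).
$$

Finally, use $\rho\le K_0$ inside the ball of radius $n^{1/3}$ and $\int\rho=n$ outside it:

$$
\int\min(1,|\omega|^{-2})\,\rho\le K_0\int_{|\omega|\le n^{1/3}}\min(1,|\omega|^{-2})\,d\omega+n^{-2/3}\,n=O(n^{1/3}).
$$

The last step uses $d\le3$. Substituting in (5) proves the lemma. ∎

### 3.4 The estimator barely depends on the range

**Lemma 4.** *Let $a=a_n$ and $b=b_n$ be deterministic, with $0<a\le\alpha_0\le b$ and $b\ge1$ for large $n$. Almost surely,*

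$$
\sup_{a\le\alpha\le b}\sqrt n\,|\tilde\theta_\alpha-\tilde\theta_{\alpha_0}|=O\big(b^2(b/a)^{2s}n^{-1/6}\log n\big),\qquad
\tilde\theta_{\alpha_0}-\theta_0=O(n^{-1/2}\log n).
$$

*Proof.* Let $P=C_a^{-1}M(M^\top C_a^{-1}M)^{-1}M^\top C_a^{-1}\succeq0$, with $P=0$ if $p=0$. For $\alpha\in[a,b]$ we have $C_a^{-1}\preceq C_\alpha^{-1}\preceq C_b^{-1}$, and hence

$$
X^\top(C_a^{-1}-P)X\le Q_\alpha\le X^\top C_b^{-1}X+b^{2\nu}\beta_0^\top\Omega\beta_0. \tag{6}
$$

For the upper bound, take $\beta=\beta_0$ in (2). For the lower bound, drop the penalty in (2), replace $C_\alpha^{-1}$ by $C_a^{-1}$, and solve the least squares problem.

The variable $q=X^\top C_{\alpha_0}^{-1}X\sim\theta_0\chi_n^2$ lies between the same two bounds. Therefore

$$
\sup_{a\le\alpha\le b}|Q_\alpha-q|\le W+b^{2\nu}\beta_0^\top\Omega\beta_0,\qquad W=X^\top(C_b^{-1}-C_a^{-1}+P)X.
$$

The matrix defining $W$ is positive semidefinite, and $C_{\alpha_0}\preceq C_a$. So

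$$
\mathbb EW\le\theta_0\operatorname{tr}\{(C_b^{-1}-C_a^{-1}+P)C_a\}=\theta_0\{\operatorname{tr}(C_b^{-1}C_a)-n+p\}.
$$

Unless $W\equiv0$, diagonalization writes $W/\mathbb EW$ as a convex combination of $\chi_1^2$ variables. By convexity, $\mathbb Ee^{W/(4\mathbb EW)}\le\mathbb Ee^{\chi_1^2/4}=\sqrt2$. Markov's inequality then gives $\mathbb P(W>8\,\mathbb EW\log n)\le\sqrt2\,n^{-2}$.

Also $b^{2\nu}\le\alpha_0^{2s}(b/a)^{2s}$. Lemma 3 and the Borel–Cantelli lemma now give, almost surely,

$$
\sup_{a\le\alpha\le b}|Q_\alpha-q|=O\big(b^2(b/a)^{2s}n^{1/3}\log n\big). \tag{7}
$$

Since $\tilde\theta_\alpha=Q_\alpha/N$, this proves the first claim.

The Chernoff bound $\mathbb P(|\chi_n^2-n|>t)\le2e^{-t^2/(8n)}$ holds for $0<t<n$. With Borel–Cantelli it gives $q=n\theta_0+O(\sqrt n\log n)$ almost surely. Combining this with (7) for constant $a$ and $b$ proves the second claim. ∎

### 3.5 Laplace approximation

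Put $\varphi(x)=x-1-\log x\ge0$. For $n>p$, the definitions give

$$
L(\theta,\alpha)=\ell(\alpha)\,e^{-N\varphi(\tilde\theta_\alpha/\theta)/2}. \tag{8}
$$

**Lemma 5.** *Fix $0<\eta\le\theta_0/2$ and let $J=(\theta_0-\eta,\theta_0+\eta)$. There are $c,K>0$, depending only on $\theta_0,\eta,p$, with the following property. Let $\Lambda\ge1$, and let $g$ be a probability density on $(0,\infty)$ with $g(\theta_0)>0$ and $|\log\{g(\theta)/g(\theta_0)\}|\le\Lambda|\theta-\theta_0|$ on $J$. Suppose that $\tau,\mu>0$ satisfy*

$$
\varepsilon:=\sqrt n\,|\tau-\mu|+\Lambda\big(|\mu-\theta_0|+n^{-1/2}\big)\le c.
$$

*Then, reading the first term of the integrand as $0$ for $\theta\le0$,*

$$
\sqrt n\int_{\mathbb R}\Big|e^{-N\varphi(\tau/\theta)/2}\frac{g(\theta)}{g(\theta_0)}-e^{-n(\theta-\mu)^2/(4\theta_0^2)}\Big|\,d\theta\le K\varepsilon+\frac{\sqrt n\,e^{-cn}}{g(\theta_0)}.
$$

*Proof.* All constants in this proof depend only on $\theta_0,\eta,p$. For $c\le1$ small enough, $N\ge n/2$ and both $\tau$ and $\mu$ lie within $\eta/2$ of $\theta_0$.

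*Outside $J$.* The ratio $\tau/\theta$ is bounded away from $1$, so $\varphi(\tau/\theta)$ is at least a positive constant. Since $\int g=1$, the first term contributes at most $\sqrt n\,e^{-cn}/g(\theta_0)$, after decreasing $c$ if necessary. The Gaussian tail contributes $O(n^{-1/2})=O(\varepsilon)$.

*Inside $J$.* Put $t=\sqrt n(\theta-\mu)$ and $D=1+|t|$. Write the two terms as $e^U$ and $e^V$, so that $V=-t^2/(4\theta_0^2)$. Both $|\theta-\theta_0|$ and $|\log\{g(\theta)/g(\theta_0)\}|$ are at most $\Lambda|\theta-\theta_0|\le\varepsilon D$. Hence

$$
y:=\sqrt n\Big(1-\frac\tau\theta\Big)=\frac{t+O(\varepsilon)}{\theta}
\quad\text{satisfies}\quad y=O(D),\qquad y^2=\frac{t^2}{\theta_0^2}+O(\varepsilon D^3).
$$

The ratio $\tau/\theta$ lies in $[1/2,5/2]$. On this interval, Taylor's theorem gives

$$
\varphi(x)=\tfrac12(x-1)^2+O(|x-1|^3),\qquad\varphi(x)\ge\tfrac1{13}(x-1)^2.
$$

The first relation yields $N\varphi(\tau/\theta)=y^2/2+O(D^3/\sqrt n)$, so $U-V=O(\varepsilon D^3)$. The second yields $U\le-y^2/52+\varepsilon D$, so $\max(U,V)\le O(1)-c't^2$ for some $c'>0$. Therefore

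$$
|e^U-e^V|\le|U-V|\,e^{\max(U,V)}=O\big(\varepsilon D^3e^{-c't^2}\big).
$$

Integrating with respect to $dt=\sqrt n\,d\theta$ gives $O(\varepsilon)$. ∎

### 3.6 Proof of the theorem

By Lemma 2, the profile posterior is well defined for every $n\ge p$. So is the posterior, because $L\le\ell$.

The two laws to be compared have densities proportional to

$$
F=\sqrt n\,L(\theta,\alpha)\,\pi(\theta\mid\alpha)\,\pi(\alpha),\qquad
G=\sqrt n\,e^{-n(\theta-\tilde\theta_{\alpha_0})^2/(4\theta_0^2)}\,\ell(\alpha)\,\pi_0(\alpha),
$$

with $F=0$ for $\theta\le0$. We have $\|G\|_1=c_0Z$, where $c_0=\int e^{-t^2/(4\theta_0^2)}dt$.

Take $k$ from Lemma 2, and work on the almost sure event of Lemma 4 for $[a,b]=I_{kn}$. By (4), $b^2(b/a)^{2s}\log n=O(n^{1/8})$, so

$$
\sup_{\alpha\in I_{kn}}\sqrt n\,|\tilde\theta_\alpha-\tilde\theta_{\alpha_0}|=O(n^{-1/24}).
$$

For $\alpha\in I_{kn}$, apply Lemma 5 with

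$$
\eta=\theta_0/2,\qquad g=\pi(\cdot\mid\alpha),\qquad\Lambda=(kn)^{\gamma_1},\qquad\tau=\tilde\theta_\alpha,\qquad\mu=\tilde\theta_{\alpha_0}.
$$

By Lemma 4, $\varepsilon=O(\varepsilon_n)$ uniformly in $\alpha$. Assumption (A.3) at index $kn$ supplies the condition on $g$ and the bound $1/g(\theta_0)\le\exp\{(kn)^{\gamma_3}\}=e^{o(n)}$. Using (8), we obtain

$$
\int|F-G|\,d\theta=O(\varepsilon_n)\,\ell(\alpha)\pi_0(\alpha)\qquad\text{uniformly for }\alpha\in I_{kn}.
$$

For every other $\alpha$, the inequality $L\le\ell$ gives $\int|F-G|\,d\theta\le(\sqrt n+c_0)\,\ell(\alpha)w(\alpha)$. Integrating over $\alpha$ and using Lemma 2,

$$
\|F-G\|_1=O(\varepsilon_n+\sqrt n\,e^{-n})\,Z=O(\varepsilon_n)\,\|G\|_1.
$$

By the triangle inequality, the total variation distance is

$$
\frac12\Big\|\frac F{\|F\|_1}-\frac G{\|G\|_1}\Big\|_1\le\frac{\|F-G\|_1}{\|G\|_1}=O(\varepsilon_n).
$$

Passing to marginals does not increase total variation. This completes the proof. ∎

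## 4. Two by-products

### A fixed range

Fix $\alpha>0$, and assume only (A.2) and that $M$ has rank $p$. By (7) with constant $a$ and $b$, we have $Q_\alpha=q+o(\sqrt n)$ almost surely. The central limit theorem for $q$ then gives $\sqrt n(\tilde\theta_\alpha-\theta_0)\Rightarrow\mathcal N(0,2\theta_0^2)$.

Now apply Lemma 5 with $g=\pi(\cdot\mid\alpha)$, $\tau=\mu=\tilde\theta_\alpha$, a small $\eta$ and a constant $\Lambda$. Almost surely,

$$
\big\|\Pi(d\theta\mid Y,\alpha)-\mathcal N(d\theta\mid\tilde\theta_\alpha,2\theta_0^2/n)\big\|_{\rm TV}=O(n^{-1/2}\log n).
$$

This is Theorem 1 of [10], with $\log n$ in place of $\log^3n$.

### Polynomial tails suffice

Assumption (A.4) forces the prior mass of $\{\alpha>t\}$ to be below $\exp(-t^{200})$ for large $t$. Li relaxed this to polynomial tails only for the Ornstein–Uhlenbeck process on a regular grid without regressors [10, Theorem 3]. A moment condition is enough in general.

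**Proposition 6.** *Let $\kappa=\min(\underline\kappa,\overline\kappa)$. The theorem remains true if the two tail inequalities in (A.4) are replaced by $\int r^{ps+6/\kappa}w<\infty$.*

This covers log-normal and inverse Gaussian priors on $\alpha$ whenever $\pi(\theta_0\mid\alpha)$ is bounded.

*Proof.* The tail inequalities were used only in Lemma 2. It suffices to show that, almost surely, $\int\ell w<\infty$ for all $n\ge p$ and $\int_{r>n^\kappa}\ell w=O(Z/n)$. Section 3.6 then applies with $k=1$. For $n=p$, finiteness follows from Lemma 1, so let $n>p$.

Mark with $\circ$ the quantities for $\Omega=0$. Let the columns of $A$ be an orthonormal basis of the orthogonal complement of the range of $M$. Put $\Sigma_\alpha=A^\top C_\alpha A$ and $\xi=A^\top Y\sim\mathcal N(0,\theta_0\Sigma_{\alpha_0})$. The standard identities for error contrasts [7] are

$$
Q^\circ_\alpha=\xi^\top\Sigma_\alpha^{-1}\xi,\qquad\det C_\alpha\det H^\circ_\alpha=\det(M^\top M)\det\Sigma_\alpha.
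$$

By polar coordinates, the direction $u$ of an $\mathcal N(0,\Sigma)$ vector in $\mathbb R^N$ has density $(\det\Sigma)^{-1/2}(u^\top\Sigma^{-1}u)^{-N/2}$ with respect to the uniform law. So $\lambda(\alpha)=\ell^\circ(\alpha)/\ell^\circ(\alpha_0)$ is a likelihood ratio for $\xi/|\xi|$, and $\mathbb E\lambda(\alpha)=1$.

By (3), $\ell=\ell^\circ(\det H^\circ/\det H)^{1/2}(Q^\circ/Q)^{N/2}$, where $Q^\circ\le Q$. By the proof of Lemma 1, the middle factor changes by a factor $O(r^{ps})$ between $\alpha_0$ and $\alpha$. Hence

$$
\frac{\ell(\alpha)}{\ell(\alpha_0)}\le K\,r(\alpha)^{ps}\,\lambda(\alpha)\,\big(Q_{\alpha_0}/Q^\circ_{\alpha_0}\big)^{N/2}. \tag{9}
$$

Fubini's theorem now gives $\int\ell w<\infty$ almost surely.

By (6) with $a=b=\alpha_0$, the difference $Q_{\alpha_0}-Q^\circ_{\alpha_0}$ is at most a $\theta_0\chi_p^2$ variable plus a constant. By Borel–Cantelli it is eventually at most $3\theta_0\log n$. Also $Q^\circ_{\alpha_0}/N\to\theta_0$ by Lemma 4. So the last factor in (9) is $O(n^2)$ almost surely.

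The variable $\int_{r>n^\kappa}r^{ps}\lambda w$ has mean $O(n^{-6})$. By Markov's inequality and Borel–Cantelli, it is $O(n^{-4})$ almost surely. Thus $\int_{r>n^\kappa}\ell w=O(n^{-2})\,\ell(\alpha_0)$.

Finally, Lemma 1 gives $\ell\ge e^{-s}\ell(\alpha_0)$ on $[\alpha_0,\alpha_0e^{1/n}]$. Since $\pi_0$ is continuous and positive at $\alpha_0$, it follows that $\ell(\alpha_0)=O(nZ)$. ∎
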